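\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof of the Mean Waiting Time Limit in Critically Loaded Power of $d$ Load Balancing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For many load balancing policies with exponential job sizes, the mean field workload distribution solves a scalar differential equation. Hellemans and Van Houdt showed that, under seven assumptions on this equation, the mean workload divided by $-\log(1-\lambda)$ tends to an explicit constant $B/(A-1)$ as the arrival rate $\lambda$ tends to one. We give a short proof of their theorem: the mean workload is an explicit integral, and a single cut of this integral gives its asymptotics. We also correct the statement in one boundary case.

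The same argument applies to the policies directly, so that the seven assumptions no longer have to be checked. In particular, the limit $K/(d-K)$ for the batch policy LL($d,K$), which previously required several pages of computation, follows from the convexity of one polynomial and its slope at one.
\end{abstract}

\section{Introduction}
A dispatcher in a large server farm can reduce delays considerably by probing a few servers for each arrival. Under the SQ($d$) policy a job joins the shortest of $d$ sampled queues \cite{Mitz,VDK}, and under LL($d$) it joins the sampled server with the least remaining work \cite{HVH18}. Under LL($d,K$), jobs arrive in batches of size $K<d$ and are placed on the $K$ least loaded of $d$ sampled servers. As the number of servers grows, the stationary workloads under these LL policies become independent \cite{BLP,SS}. For exponential job sizes with mean one, the ccdf $\bar F$ of the limiting workload then solves an Ordinary Differential Equation (ODE) of the form $\bar F'=T_\lambda(\bar F)-\bar F$, where $\lambda<1$ is the arrival rate per server.

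Let $W_\lambda$ be the waiting time in this limit. Mitzenmacher \cite{Mitz} proved that $-\E[W_\lambda]/\log(1-\lambda)$ tends to $1/\log d$ for SQ($d$) as $\lambda\to1^-$. For workload dependent policies, Hellemans and Van Houdt \cite{HVH} proved a general theorem on the ODE. From it they deduced that
\begin{equation}\label{eq:intro}
\lim_{\lambda\to1^-}-\frac{\E[W_\lambda]}{\log(1-\lambda)}=\frac{K}{d-K}
\end{equation}
for LL($d,K$), and that the limit is $1/(\sum_i p_id_i-1)$ if LL($d_i$) is used with probability $p_i$. The theorem was also applied to dispatchers with memory in \cite{HVHmem}. For LL($d$), possibly mixed with random routing, one can work with a closed form solution instead \cite{HVH18,HVH}. We know of no other proof of the general theorem or of \eqref{eq:intro}.

The proof in \cite{HVH} follows $u_\lambda-\bar F(w)$, where $u_\lambda>1$ is a fixed point of $T_\lambda$. It bounds a hitting time from both sides by differential inequalities and then estimates the tail. Applying the theorem to LL($d,K$) takes much more work. One of its assumptions is verified by computing $K+1$ derivatives of $\lambda\mapsto u_\lambda$ with the Fa\`a di Bruno formula and Lah numbers, and by comparing different pairs $(d,K)$ according to the parity of $K$.

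In this paper we replace both parts by one lemma (Lemma \ref{lem:key}). The mean workload equals
\[
\int_0^{\bar F(0)}\frac{du}{1-T_\lambda(u)/u}.
\]
Near $u=1$ the denominator is asymptotically linear in $u$, so the integral is asymptotically a logarithm. Three of the assumptions in \cite{HVH} give this linearity at once, which proves the general theorem. For the policies themselves, the linearity is just the existence of a derivative at $u=1$, and the fixed point $u_\lambda$ is never needed.

The integral above comes from separation of variables and appears in \cite{HVH}, where it is used only to bound the tail. The picture of a long plateau of $\bar F$ followed by a negligible tail is also due to \cite{HVH}, as are the two bounds in \eqref{eq:squeeze} below. Integrating an asymptotic equivalence is a textbook technique \cite[Chapter~1]{Olver}. Our contribution is to use the integral on the whole range and to isolate a hypothesis that both the general theorem and the policies satisfy with almost no computation.

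Section \ref{sec:general} contains the general result and its proof. Sections \ref{sec:LLdK} and \ref{sec:mix} treat LL($d,K$) and mixtures of LL($d_i$) policies, and Section \ref{sec:concl} concludes with an extension to queue length dependent policies. The appendix, on which nothing else depends, gives a short verification of the difficult assumption for LL($d,K$).

\section{General Result}\label{sec:general}
\subsection{The Ordinary Differential Equation}
Throughout, $\lambda<1$ is close to one, limits are taken as $\lambda\to1^-$, and $\sim$ means that the ratio of the two sides tends to one. For each $\lambda$, let $\bar F:[0,\infty)\to[0,1]$ be a continuously differentiable solution of
\begin{equation}\label{eq:ODE}
\bar F'(w)=T_\lambda(\bar F(w))-\bar F(w),\qquad \bar F(0)=x,
\end{equation}
where $x\in[\lambda,1]$ may depend on $\lambda$.

We take the mean field models from \cite[Section 2.1]{HVH}. For the three LL policies, $\bar F$ is the ccdf of the workload, $x=\lambda$ and $T_\lambda=\lambda T$, with
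\begin{align}
T(u)&=u^d &&\text{for LL($d$)},\nonumber\\
T(u)&=\frac1K\sum_{j=0}^{K-1}(K-j)\binom dj(1-u)^ju^{d-j} &&\text{for LL($d,K$)},\label{eq:TdK}\\
T(u)&=\sum_{i=1}^n p_iu^{d_i} &&\text{for LL($d_1,\dots,d_n,p_1,\dots,p_n$)}.\label{eq:Tmix}
\end{align}
In each case $T(\bar F(w))$ is the probability that a job waits longer than $w$. For instance, if $j$ of the $d$ servers probed by LL($d,K$) hold at most $w$ work, then $(K-j)^+$ of the $K$ jobs wait longer than $w$.

For Red($d$) with i.i.d.\ replicas, the ccdf of the response time solves \eqref{eq:ODE} with $T_\lambda(u)=\lambda u^d$ and $x=1$ \cite{Gardner}. The cavity model of LL($d$) with memory has $T_\lambda(u)=\lambda\pi_0(\lambda)u^d$ and $x=\lambda$, where $\pi_0(\lambda)$ is the probability that the memory is empty \cite{HVHmem}.

\subsection{Statement \& Application of the Main Result}
We recall the assumptions of \cite{HVH}, with the same numbering.

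\begin{assumption}\label{a:1}
$T_\lambda$ has a smallest fixed point $u_\lambda$ in $(1,\infty)$, and $u_\lambda\to1$.
\end{assumption}
\begin{assumption}\label{a:2}
$T_\lambda(0)=0$, and on $(0,1]$ we have $T_\lambda(u)<u$ and $(T_\lambda(u)/u)'\ge0$.
\end{assumption}
\begin{assumption}\label{a:3}
There is an integer $b\ge0$, independent of $\lambda$, such that
\[
h_\lambda(t)=\frac{u_\lambda-T_\lambda(u_\lambda-t)}{t}
\]
is decreasing on $[u_\lambda-\lambda^b,1)$.
\end{assumption}
\begin{assumption}\label{a:4}
$\bar w_\lambda=\min\{w\ge0:\bar F(w)\le\lambda^b\}$ is at most a constant $\bar w$.
\end{assumption}
\begin{assumption}\label{a:5}
$h_\lambda(u_\lambda-\lambda^b)\to A$ for some $A\in(1,\infty)$.
\end{assumption}
\begin{assumption}\label{a:6}
$\log(u_\lambda-\lambda^b)/\log(1-\lambda)\to B$ for some $B\in[0,\infty)$.
\end{assumption}
\begin{assumption}\label{a:7}
$\lim_{\varepsilon\to0^+}\lim_{\lambda\to1^-}h_\lambda(\varepsilon)=A$.
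\end{assumption}

In \cite{HVH} it is also required that $u_\lambda$ be continuous in $\lambda$ and that $\lim_{\lambda\to1^-}T_\lambda(u)/u<1$. We need neither condition.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{a:1}--\ref{a:7} hold and set $y_\lambda=\min\{x,\lambda^b\}$. Then
\begin{equation}\label{eq:sharp}
\int_0^\infty\bar F(w)\,dw\sim-\frac{\log(u_\lambda-y_\lambda)}{A-1}.
\end{equation}
In particular, if $b\ge1$, or $x=1$, or $B\le1$, then
\begin{equation}\label{eq:limit}
\lim_{\lambda\to1^-}-\frac{\int_0^\infty\bar F(w)\,dw}{\log(1-\lambda)}=\frac{B}{A-1}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{HVH} states \eqref{eq:limit} without the proviso. In the one remaining case, namely $b=0$, $B>1$ and $x<1$, that statement can be false. Take $x=\lambda$ and $T_\lambda(u)=\rho u^2$ with $\rho=1-(1-\lambda)^2$. Then $u_\lambda=1/\rho$ and $h_\lambda(t)=2-\rho t$, so the assumptions hold with $b=0$ and $A=B=2$. However, \eqref{eq:integral} below gives
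\[
\int_0^\infty\bar F(w)\,dw=-\frac{\log(1-\rho\lambda)}{\rho}\sim-\log(1-\lambda),
\]
so the limit is $1$ rather than $2$. The proof in \cite{HVH} uses $\bar F(\bar w_\lambda)=\lambda^b$, which fails when $x<\lambda^b$. All policies considered there have $B\le1$ and are unaffected.

Formula \eqref{eq:sharp} has no exceptional case. It shows that \eqref{eq:limit} holds if and only if $\log(u_\lambda-y_\lambda)/\log(1-\lambda)\to B$, so it gives \eqref{eq:limit} whenever \eqref{eq:limit} is true.
\end{remark}

For every policy above, $T_\lambda$ is a multiple of a fixed convex function. In this situation the list of assumptions can be bypassed.

\begin{proposition}\label{prop:convex}
Let $T_\lambda=\rho_\lambda T$ with $\rho_\lambda\le\lambda$ and $\rho_\lambda\to1$. Suppose $T$ is convex and differentiable on $[0,1]$, with $T(0)=0$, $T(1)=1$ and $A=T'(1)>1$. Then
\[
\int_0^\infty\bar F(w)\,dw\sim-\frac{\log(1-\rho_\lambda)}{A-1}.
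\]
\end{proposition}

Both results are proved in Section \ref{sec:proof}. As in \cite{HVH}, they carry over from the workload $L_\lambda$ to the waiting time $W_\lambda$, the response time $R_\lambda$ and the queue length $Q_\lambda$.

\begin{corollary}\label{cor:wait}
For the three LL policies, $\E[W_\lambda]\sim\E[R_\lambda]\sim\E[Q_\lambda]=\E[L_\lambda]$. If $T$ is as in Proposition \ref{prop:convex}, then each of these means divided by $-\log(1-\lambda)$ tends to $1/(T'(1)-1)$.
\end{corollary}
\begin{proof}
We have $\E[L_\lambda]=\int_0^\infty\bar F$ and $\E[W_\lambda]=\int_0^\infty T(\bar F)$. Integrating \eqref{eq:ODE} over $[0,\infty)$ gives $-\lambda=\lambda\E[W_\lambda]-\E[L_\lambda]$. Hence $\E[L_\lambda]=\lambda\E[R_\lambda]$, which equals $\E[Q_\lambda]$ by Little's law. By Proposition \ref{prop:convex} with $\rho_\lambda=\lambda$, which applies to all three policies (see Sections \ref{sec:computation}, \ref{sec:LLdK} and \ref{sec:mix}), $\E[L_\lambda]$ tends to infinity at the stated rate. The claims follow.
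\end{proof}

\subsection{Computation of the limit}\label{sec:computation}
For $d\ge2$, the function $T(u)=u^d$ is convex with $T'(1)=d$. The limit is therefore $1/(d-1)$, both for the mean waiting time under LL($d$) and for the mean response time under Red($d$).

If idle servers report to a dispatcher with a memory of size $M\ge1$, then $\pi_0(\lambda)=\lambda^{-d}\bigl(1-(1-\lambda^d)^{1/(M+1)}\bigr)$ \cite{HVHmem}. With $\rho_\lambda=\lambda\pi_0(\lambda)$ we get $1-\rho_\lambda\sim(d(1-\lambda))^{1/(M+1)}$. Proposition \ref{prop:convex} then shows that the scaled mean workload tends to $\frac1{(M+1)(d-1)}$.

\subsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:convex}}\label{sec:proof}
Write
\[
g_\lambda(u)=1-\frac{T_\lambda(u)}{u}.
\]
Under Assumption \ref{a:2}, this function is continuous, positive and non-increasing on $(0,1]$. The following lemma says that only its behaviour near $u=1$ matters.

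\begin{lemma}\label{lem:key}
Let Assumption \ref{a:2} hold, and let $\bar F$ solve the ODE in \eqref{eq:ODE} with $\bar F(0)=y_\lambda\in(0,1]$. Let $a>0$ and $v_\lambda>y_\lambda$, where $v_\lambda$ and $y_\lambda$ both tend to one. If
\begin{equation}\label{eq:linear}
\frac{g_\lambda(u)}{v_\lambda-u}\longrightarrow a\qquad\text{as }(\lambda,u)\to(1,1)\text{ with }u\le y_\lambda,
\end{equation}
then $\int_0^\infty\bar F(w)\,dw\sim-\log(v_\lambda-y_\lambda)/a$.
\end{lemma}
\begin{proof}
While $\bar F$ is positive, $\bar F'=-g_\lambda(\bar F)\bar F\le-g_\lambda(1)\bar F<0$. So $\bar F$ decreases to zero, and the substitution $u=\bar F(w)$ gives
\begin{equation}\label{eq:integral}
\int_0^\infty\bar F(w)\,dw=\int_0^{y_\lambda}\frac{du}{g_\lambda(u)}.
\end{equation}
Let $\ell=-\log(v_\lambda-y_\lambda)$, which tends to infinity, and cut the integral at $c=v_\lambda-\ell^{-1/2}<y_\lambda$. As $c\to1$, the convergence in \eqref{eq:linear} is uniform on $[c,y_\lambda]$. Therefore
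\[
\int_c^{y_\lambda}\frac{du}{g_\lambda(u)}\sim\frac1a\int_c^{y_\lambda}\frac{du}{v_\lambda-u}=\frac{\ell-\frac12\log\ell}{a},
\qquad
0\le\int_0^c\frac{du}{g_\lambda(u)}\le\frac1{g_\lambda(c)}\sim\frac{\sqrt\ell}{a}.
\]
The sum of the two parts is asymptotic to $\ell/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\varepsilon<1$. For $u_\lambda-\varepsilon\le u\le\lambda^b$, the definition of $h_\lambda$ and Assumption \ref{a:3} give
\begin{equation}\label{eq:squeeze}
\frac{g_\lambda(u)}{u_\lambda-u}=\frac{h_\lambda(u_\lambda-u)-1}{u},
\qquad
h_\lambda(\varepsilon)\le h_\lambda(u_\lambda-u)\le h_\lambda(u_\lambda-\lambda^b).
\end{equation}
By Assumptions \ref{a:5} and \ref{a:7}, both bounds are arbitrarily close to $A$ if we take $\varepsilon$ small and then $\lambda$ close to one. Since $u_\lambda\to1$, this is \eqref{eq:linear} with $v_\lambda=u_\lambda$ and $a=A-1$. Apply Lemma \ref{lem:key} to the solution $\bar F(\bar w_\lambda+\cdot)$, which starts at $y_\lambda$. The omitted integral over $[0,\bar w_\lambda]$ is at most $\bar w$, so \eqref{eq:sharp} follows.

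If $b\ge1$ or $x=1$, then $y_\lambda=\lambda^b$ and Assumption \ref{a:6} turns \eqref{eq:sharp} into \eqref{eq:limit}. If $b=0$ and $B\le1$, then
\[
u_\lambda-1\le u_\lambda-y_\lambda\le2\max\{u_\lambda-1,1-\lambda\}.
\]
The logarithm of either bound, divided by $\log(1-\lambda)$, tends to $B$, and \eqref{eq:limit} follows again.
\end{proof}

In Lemma \ref{lem:key}, the number $v_\lambda$ need not be a fixed point of $T_\lambda$. This freedom is what makes the applications short.

\begin{proof}[Proof of Proposition \ref{prop:convex}]
By convexity, $\Theta(u)=T(u)/u$ is non-decreasing. As $\Theta(1)=1$ and $\rho_\lambda<1$, Assumption \ref{a:2} holds. Put $a=\Theta'(1)=A-1$ and $v_\lambda=1+(1-\rho_\lambda)/a$. Then
\[
g_\lambda(u)=(1-\rho_\lambda)+\rho_\lambda(1-\Theta(u)),
\qquad
a(v_\lambda-u)=(1-\rho_\lambda)+a(1-u).
\]
All terms are non-negative and $\rho_\lambda(1-\Theta(u))=(a+o(1))(1-u)$ as $(\lambda,u)\to(1,1)$, so \eqref{eq:linear} holds with $y_\lambda=x$. Finally, $\rho_\lambda\le x\le1$ shows that $(v_\lambda-x)/(1-\rho_\lambda)$ lies in $[1/a,\,1+1/a]$. Lemma \ref{lem:key} gives the result.
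\end{proof}

\section{LL($d,K$)}\label{sec:LLdK}
\begin{theorem}\label{thm:LLdK}
For $1\le K<d$, the limit \eqref{eq:intro} holds for LL($d,K$).
\end{theorem}
\begin{proof}
Write \eqref{eq:TdK} as
\[
T(u)=\sum_{j=0}^df(j)\binom dj(1-u)^ju^{d-j},\qquad f(j)=\frac{(K-j)^+}{K},
\]
so that $T(0)=f(d)=0$ and $T(1)=f(0)=1$. By the classical rule for Bernstein polynomials \cite{Lorentz}, the derivative of such a sum is the sum of the same form with degree $d-1$ and coefficients $d\,(f(j)-f(j+1))$. Hence $T'(1)=d\,(f(0)-f(1))=d/K$. The second difference $f(j)-2f(j+1)+f(j+2)$ equals $1/K$ for $j=K-1$ and is zero otherwise, so
\begin{equation}\label{eq:second}
T''(u)=\frac{d(d-1)}{K}\binom{d-2}{K-1}(1-u)^{K-1}u^{d-K-1}.
\end{equation}
Thus $T$ is convex on $[0,1]$. Proposition \ref{prop:convex} applies, and Corollary \ref{cor:wait} gives the limit $1/(d/K-1)$.
\end{proof}

\section{LL($d_1,\dots,d_n,p_1,\dots,p_n$)}\label{sec:mix}
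Let $p_i>0$ with $\sum_ip_i=1$, and let $d_i\ge1$ with $\sum_ip_id_i>1$. Denote by $W_\lambda^{(i)}$ the waiting time of a job that probes $d_i$ servers.

\begin{theorem}
For every $i$,
\[
\lim_{\lambda\to1^-}-\frac{\E[W_\lambda^{(i)}]}{\log(1-\lambda)}=\lim_{\lambda\to1^-}-\frac{\E[W_\lambda]}{\log(1-\lambda)}=\frac1{\sum_jp_jd_j-1}.
\]
\end{theorem}
\begin{proof}
The function \eqref{eq:Tmix} is convex, with $T(0)=0$, $T(1)=1$ and $T'(1)=\sum_jp_jd_j$. Corollary \ref{cor:wait} gives the second equality. Each $\E[W_\lambda^{(i)}]=\int_0^\infty\bar F^{d_i}$ is at most $\E[L_\lambda]$, while their weighted average $\E[W_\lambda]$ is asymptotic to $\E[L_\lambda]$. Hence each of them is asymptotic to $\E[L_\lambda]$.
\end{proof}

\section{Conclusions and Extensions}\label{sec:concl}
\subsection*{Conclusions}
The logarithmic growth of the mean waiting time comes from integrating $1/g_\lambda$, where $g_\lambda$ is nearly linear and nearly zero at $u=1$. This proves the general theorem of \cite{HVH}, with one boundary case corrected. For the policies studied there, it also reduces the computation and the proof of the limit to checking that $T$ is convex and evaluating $T'(1)$.

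\subsection*{Extensions}
For queue length dependent policies, the ODE is replaced by the recursion $q_{k+1}=T_\lambda(q_k)$, where $q_k$ is the probability that a queue holds at least $k$ jobs. It is stated in \cite{HVH} that $A-1$ then becomes $\log A$. The cut used in Lemma \ref{lem:key} proves this as well.

Assume the hypotheses of that lemma, and let $T_\lambda\ge0$ on $[0,1]$ and $q_0=y_\lambda$. Keep the notation $\ell$ and $c$, and let $n$ be the first index with $q_n<c$. Uniformly in $k<n$,
\[
\frac{v_\lambda-q_{k+1}}{v_\lambda-q_k}=1+\frac{q_k\,g_\lambda(q_k)}{v_\lambda-q_k}\longrightarrow1+a.
\]
So $v_\lambda-q_n$ is of order $\ell^{-1/2}$, and multiplying these ratios gives $n\log(1+a)\sim\ell$. The first $n$ terms of the sequence lie in $[c,1]$. For $k\ge n$ we have $q_{k+1}\le(1-g_\lambda(c))q_k$, so the remaining terms add up to at most $1/g_\lambda(c)=O(\sqrt\ell)$. Hence
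\[
\sum_{k\ge0}q_k\sim-\frac{\log(v_\lambda-y_\lambda)}{\log(1+a)}.
\]
With $q_0=1$ and $T_\lambda=\lambda T$ for $T$ as in \eqref{eq:TdK}, this gives the limit $1/\log(d/K)$ for SQ($d,K$).

\begin{thebibliography}{10}
\bibitem{BLP} M.~Bramson, Y.~Lu and B.~Prabhakar. Asymptotic independence of queues under randomized load balancing. \emph{Queueing Systems} 71(3):247--292, 2012.
\bibitem{Gardner} K.~Gardner, M.~Harchol-Balter, A.~Scheller-Wolf, M.~Velednitsky and S.~Zbarsky. Redundancy-d: The power of d choices for redundancy. \emph{Operations Research} 65(4), 2017.
\bibitem{HVH18} T.~Hellemans and B.~Van Houdt. On the power-of-d-choices with least loaded server selection. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 2018. arXiv:1802.05420.
\bibitem{HVH} T.~Hellemans and B.~Van Houdt. Mean waiting time in large-scale and critically loaded power of d load balancing systems. arXiv:2004.00876, 2020.
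\bibitem{HVHmem} T.~Hellemans and B.~Van Houdt. Performance analysis of load balancing policies with memory. arXiv:2002.06906, 2020.
\bibitem{Lorentz} G.~G.~Lorentz. \emph{Bernstein Polynomials}. University of Toronto Press, 1953.
\bibitem{Mitz} M.~Mitzenmacher. The power of two choices in randomized load balancing. \emph{IEEE Trans. Parallel Distrib. Syst.} 12(10):1094--1104, 2001.
\bibitem{Olver} F.~W.~J.~Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.
\bibitem{SS} S.~Shneer and A.~Stolyar. Large-scale parallel server system with multi-component jobs. arXiv:2006.11256, 2020.
\bibitem{VDK} N.~D.~Vvedenskaya, R.~L.~Dobrushin and F.~I.~Karpelevich. Queueing system with selection of the shortest of two queues: an asymptotic approach. \emph{Problemy Peredachi Informatsii} 32(1), 1996.
\end{thebibliography}

\appendix
\section{Appendix: Assumption \ref{a:3} for LL($d,K$)}
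Theorem \ref{thm:LLdK} does not use Assumption \ref{a:3}. Since its verification is the longest argument in \cite{HVH}, we record that it too has a short proof, with an explicit value of $b$. We start from \eqref{eq:second}, which is equivalent to the formula for $(t^2h_\lambda'(t))'$ found in \cite{HVH}.

\begin{proposition}
For LL($d,K$), Assumption \ref{a:3} holds for every integer $b>K/(d-K)$ and all $\lambda$ close enough to one.
\end{proposition}
\begin{proof}
The polynomial $\Theta(u)=T(u)/u$ has $\Theta(1)=1$ and $\Theta'(1)=(d-K)/K>0$. The smallest solution of $\lambda\Theta(u)=1$ in $(1,\infty)$ is therefore $u_\lambda=1+\delta$ with $\delta\sim\frac{K}{d-K}(1-\lambda)$. Put $m=d-K-1$. For $\lambda$ close to one we have $\lambda^b\le1-\delta$ and $2m\delta<1$.

Let $0\le u\le\lambda^b$ and $t=u_\lambda-u$. Taylor's formula gives
\[
-t^2h_\lambda'(t)=T_\lambda(u_\lambda)-T_\lambda(u)-tT_\lambda'(u)=\lambda\int_u^{1+\delta}T''(s)(1+\delta-s)\,ds.
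\]
By \eqref{eq:second}, the integrand is non-negative on $[u,1-\delta]$. On the rest of the interval, pair $s=1-r$ with $s=1+r$ for $0<r<\delta$. The sum of the two values is at least a positive constant times
\[
r^{K-1}\bigl[(1-r)^m(\delta+r)-(1+r)^m(\delta-r)\bigr].
\]
This is positive, because Bernoulli's inequality gives
\[
\Bigl(\frac{1-r}{1+r}\Bigr)^m\ge1-2mr>1-\frac r\delta\ge\frac{\delta-r}{\delta+r}.
\]
Hence $h_\lambda'<0$ on $[u_\lambda-\lambda^b,u_\lambda]$.
\end{proof}

\end{document}
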